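\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\Dge}{{}^pD^{\geq 0}}
\newcommand{\Dle}{{}^pD^{\leq 0}}

\title[Mellin transformations by deletion and restriction]{Non-abelian Mellin Transformations by Deletion and Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

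\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu-Maxim-Wang that the non-abelian Mellin transformation is $t$-exact, under the original hypotheses and with arbitrary coefficients. We isolate a condition on the monodromy around a hypersurface which survives restriction to the other boundary components. The theorem then follows from Artin vanishing by a deletion-restriction induction. As an application, we recover the local vanishing theorem for Sabbah's specialization functor.
\end{abstract}

\maketitle

\section{Introduction}

The Mellin transformation of a constructible complex records the cohomology of all its twists by local systems. Gabber-Loeser \cite{GL} proved that on an affine torus it carries perverse sheaves to complexes concentrated in degree zero (see also \cite{LMWa}). For the constant sheaf, similar statements with non-abelian group rings were obtained on arrangement complements by Davis-Januszkiewicz-Leary-Okun \cite{DJLO} and Denham-Suciu \cite{DS}. Liu-Maxim-Wang \cite{LMW} brought these two directions together. The purpose of this paper is to give a simpler proof of their main theorem.

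\medskip

Fix a commutative Noetherian ring $A$ of finite cohomological dimension. For a connected complex manifold $U$ with $G=\pi_1(U)$, write $\sL_U$ for its universal local system, whose stalk is $A[G]$. The \emph{Mellin transformation} of a complex $\sF$ on $U$ is
\[
\sM_*(\sF)=R\Gamma(U,\sF\otimes_A\sL_U).
\]

\begin{thm}[{\cite[Theorem 1.1]{LMW}}]\label{thm_main}
Let $X$ be a compact connected complex manifold, $E=E_1\cup\dots\cup E_n$ a simple normal crossing divisor, and $U=X\setminus E$. Suppose that:
\begin{enumerate}
\item each $E_I^\circ=\bigcap_{l\in I}E_l\setminus\bigcup_{l\notin I}E_l$, for $I\subset\{1,\dots,n\}$, is Stein or empty (this includes $E_\emptyset^\circ=U$);
\item for each $x\in E$, the map $\pi_1(U_x)\to\pi_1(U)$ is injective, where $U_x$ is the intersection of $U$ with a small ball around $x$.
\end{enumerate}
Then the functor
\[
D^b_c(X,A)\to D^b(A[G]),\qquad \sF\mapsto\sM_*(\sF|_U),
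\]
is $t$-exact for the perverse $t$-structure on the source and the standard one on the target. Equivalently, $H^k(\sM_*(\sP|_U))=0$ for every $A$-perverse sheaf $\sP$ on $X$ and every $k\neq0$.
\end{thm}

Artin's vanishing theorem settles the positive degrees. In negative degrees, one has to control the restrictions of $\sK=Rj_*(\sP|_U\otimes_A\sL_U)$ to the strata $E_I^\circ$, where $j\colon U\hookrightarrow X$. In \cite{LMW} this is done through Sabbah's specialization functor \cite{Sa}. That functor is shown to be $t$-exact in one variable, extending a result of Brylinski \cite{Br}, and then in several variables. The main step, \cite[Theorem 4.2]{LMW}, passes from the whole divisor to its strata by an induction which uses a spectral sequence in local cohomology. A second spectral sequence assembles the strata.

Our proof needs neither the multivariate functor nor these spectral sequences. It uses one property of $\sK$: locally, \emph{on the complement of} $E_l=\{f=0\}$, it has the pullback $f^*\sL_{\C^*}$ as a tensor factor. We then call $\sK$ \emph{induced along} $E_l$. This property suffices for restriction to $E_l$ to preserve the lower perversity bound (Proposition \ref{prop_res}). It also passes trivially to both $X\setminus E_n$ and $E_n$, so the boundary components can be removed one at a time.

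The observation that this weak condition is both sufficient and hereditary is the new point. The other ingredients have precedents. Artin vanishing on Milnor fibers and the use of normal slices appear in the one-variable argument of \cite[Section 3]{LMW}. That monodromy invariants are the obstruction to perversity of a restriction is familiar from the theory of nearby cycles, e.g., \cite{Be}. The two hypotheses play the same roles as in \cite{DS,LMW}, and deletion-restriction is a standard device for arrangements. For related work, not used here, see \cite{Wu} on a $\mathcal D$-module description of Sabbah's functor over $\C$, and \cite{Ko} on the perversity of \'etale nearby cycles over general bases.

Section \ref{sec_prelim} states the general facts on constructible sheaves that we use. The proof occupies Sections \ref{sec_res} and \ref{sec_mellin}, and it invokes no result of \cite{LMW}.

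\section{Preliminaries}\label{sec_prelim}

From now on manifolds may be disconnected, and the empty manifold counts as Stein. Tensor products are over $A$. One factor will always be a local system of free $A$-modules, so they need not be derived.

\subsection{Universal local systems}
The monodromy of $\sL_U$ is the action of $G$ on $A[G]$ by left multiplication. Right multiplication makes $\sM_*(\sF)$ a complex of $A[G]$-modules. This structure does not affect vanishing, so we work with sheaves of $A$-modules throughout. We abbreviate
\[
\Lambda=\sL_{\C^*}.
\]
Its stalk is $A[t^{\pm1}]$, and its monodromy is multiplication by $t$.

\subsection{Weakly constructible complexes and Artin's vanishing}
Let $Y$ be a complex manifold with a complex analytic Whitney stratification $\sS$. A bounded complex $\sF$ is \emph{$\sS$-weakly constructible} if its cohomology sheaves are locally constant on the strata, with no finiteness condition on stalks. Letting $\sS$ vary, we get the category $D^b_{wc}(Y)$. We write $H^k_x(Y,\sF)$ for the cohomology of the costalk at $x$. For all sufficiently small open coordinate balls $B$ around $x$, we have
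\begin{equation}\label{eq_costalk}
H^k_x(Y,\sF)\cong H^k_c(B,\sF),
\end{equation}
see \cite[Lemma 8.4.7]{KS}. The perverse $t$-structure is given by the following conditions, imposed at each point $x$ of each stratum $S$:
\begin{align*}
\sF\in\Dle(Y)&\iff H^k(\sF_x)=0\ \text{ for } k>-\dim S,\\
\sF\in\Dge(Y)&\iff H^k_x(Y,\sF)=0\ \text{ for } k<\dim S.
\end{align*}
They are local and independent of $\sS$. Both are preserved by tensoring with a local system of free $A$-modules, since stalks and $H^k_c$ commute with direct sums.

\begin{thm}[Artin's vanishing; {\cite[Theorem 10.3.8]{KS}, \cite[Corollary 6.1.2]{Schu}}]\label{av}
Suppose that $Y$ is Stein. If $\sF\in\Dle(Y)$, then $H^k(Y,\sF)=0$ for $k>0$. If $\sF\in\Dge(Y)$, then $H^k_c(Y,\sF)=0$ for $k<0$.
\end{thm}

We will combine it with the long exact sequence of a closed subset $Z\subset Y$:
\begin{equation}\label{eq_les}
\cdots\to H^k_c(Y\setminus Z,\sF)\to H^k_c(Y,\sF)\to H^k_c(Z,\sF)\to H^{k+1}_c(Y\setminus Z,\sF)\to\cdots.
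\end{equation}

\subsection{Open embeddings and transversal slices}\label{sec_open}
Let $j\colon Y'\hookrightarrow Y$ be the complement of a closed union of strata, and let $\sF$ be $\sS|_{Y'}$-weakly constructible. Then $Rj_*\sF$ is $\sS$-weakly constructible \cite[Theorem 2.6(c)]{MS}. Its costalks outside $Y'$ are zero, so $Rj_*\sF\in\Dge(Y)$ whenever $\sF\in\Dge(Y')$. For a local system $\sL$ of free $A$-modules on $Y$, the natural map
\begin{equation}\label{eq_proj}
(Rj_*\sF)\otimes\sL\to Rj_*(\sF\otimes j^*\sL)
\end{equation}
is an isomorphism. Indeed, the question is local, so we may take $\sL$ constant. It is then the K\"unneth formula for weakly constructible complexes \cite[Proposition 2.9(5)]{MS}, with a point as the second factor.

Next, let $\sF$ be $\sS$-weakly constructible on $Y$, and let $i\colon N\hookrightarrow Y$ be a complex submanifold of codimension $s$ transversal to all strata. Then $i^!\sF\cong\sF|_N[-2s]$ by \cite[Proposition 5.4.13]{KS}, and therefore
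\begin{equation}\label{eq_slice}
H^k_x(Y,\sF)\cong H^{k-s}_x\big(N,\sF|_N[-s]\big)\qquad\text{for } x\in N.
\end{equation}
In particular, $\sF\in\Dge(Y)$ implies $\sF|_N[-s]\in\Dge(N)$; see also \cite[Proposition 2.27]{MS}.

\subsection{The Milnor fibration}\label{sec_milnor}
Let $f\colon Y\to\C$ be holomorphic, with $f^{-1}(0)$ a union of strata, and let $x\in f^{-1}(0)$. Choose a sufficiently small open ball $B$ around $x$, and then a sufficiently small open disc $\Delta$ around $0$. Fix $a\in\Delta^*=\Delta\setminus\{0\}$, and set
\[
V=B\cap f^{-1}(\Delta),\qquad V^*=B\cap f^{-1}(\Delta^*),\qquad M=B\cap f^{-1}(a).
\]
By the Milnor-L\^e fibration theorem (\cite{Le}; see also \cite[Section 4]{MS}), $f\colon V^*\to\Delta^*$ is a locally trivial fibration of stratified spaces. Hence, for $\sS$-weakly constructible $\sF$, the sheaf $R^kf_!(\sF|_{V^*})$ is a local system on $\Delta^*$ with stalk $H^k_c(M,\sF)$. Denote its monodromy by $T$. Applying \eqref{eq_les} to the preimage in $V^*$ of a radius of $\Delta^*$ gives the Wang exact sequence
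\begin{equation}\label{eq_wang}
H^{k-1}_c(M,\sF)\to H^{k+1}_c(V^*,\sF)\to H^k_c(M,\sF)\xrightarrow{\,T-1\,}H^k_c(M,\sF).
\end{equation}

\section{Left $t$-exactness of the restriction to a hypersurface}\label{sec_res}

Restricting a complex in $\Dge$ to a hypersurface may lower the bound by one, as the shifted constant sheaf shows. In this section we see that a tensor factor pulled back from $\Lambda$ prevents this loss. Let $Z$ be a smooth closed hypersurface in a complex manifold $Y$.

\begin{defn}\label{defn_ind}
A complex $\sK\in D^b_{wc}(Y)$ is \emph{induced along $Z$} if every point of $Z$ has an open neighborhood $W$ in $Y$, with a holomorphic submersion $f\colon W\to\C$ and a complex $\sK'\in D^b_{wc}(W)$, such that $f^{-1}(0)=Z\cap W$ and
\begin{equation}\label{eq_ind}
\sK|_{W\setminus Z}\cong\sK'|_{W\setminus Z}\otimes f^*\Lambda.
\end{equation}
\end{defn}

\begin{remark}\label{rem_her}
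Suppose that $\sK$ is induced along $Z$, and let $N\subset Y$ be a locally closed complex submanifold transversal to $Z$, e.g., an open subset. Restricting \eqref{eq_ind} to $N$ shows that $\sK|_N$ and its shifts are induced along $N\cap Z$.
\end{remark}

\begin{prop}\label{prop_res}
If $\sK\in\Dge(Y)$ is induced along $Z$, then $\sK|_Z\in\Dge(Z)$.
\end{prop}

\begin{proof}
We first show that, for every such triple $(Y,Z,\sK)$ and every $x\in Z$,
\begin{equation}\label{eq_point}
H^k_x(Z,\sK|_Z)=0\qquad\text{for } k<0.
\end{equation}
We may assume that $Y=W$ is as in Definition \ref{defn_ind}, and that $f$ is one of the coordinates at $x$. Choose a Whitney stratification adapted to $\sK$, $\sK'$ and $Z$, and take $B,V,V^*,M$ as in Section \ref{sec_milnor}. The sets $V$ and $V\setminus M$ are Stein, being preimages in $B$ of open subsets of $\C$. So Theorem \ref{av} and the sequence \eqref{eq_les} for $M\subset V$ give
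\begin{equation}\label{eq_two}
H^k_c(V,\sK)=0\quad\text{and}\quad H^{k-1}_c(M,\sK)=0\qquad\text{for } k<0.
\end{equation}
By \eqref{eq_ind} and the projection formula, $R^kf_!(\sK|_{V^*})\cong R^kf_!(\sK'|_{V^*})\otimes\Lambda$ on $\Delta^*$. In other words,
\[
H^k_c(M,\sK)\cong H^k_c(M,\sK')\otimes A[t^{\pm1}],\qquad T=T'\otimes t,
\]
where $T'$ is the monodromy for $\sK'$. As $T'$ is invertible, $T$ raises the top $t$-degree of every nonzero element by one. Hence $T-1$ is injective, and \eqref{eq_wang} and \eqref{eq_two} give $H^{k+1}_c(V^*,\sK)=0$ for $k<0$. Thus both outer terms of the exact sequence
\[
H^k_c(V,\sK)\to H^k_c(B\cap Z,\sK)\to H^{k+1}_c(V^*,\sK)
\]
vanish for $k<0$. By \eqref{eq_costalk}, the middle term is $H^k_x(Z,\sK|_Z)$. This proves \eqref{eq_point}.

Now let $x$ lie in a stratum $S\subset Z$ of dimension $s$. Take a complex submanifold $N\subset Y$ of codimension $s$ meeting $S$ transversally at $x$. By Whitney's condition (a), after shrinking $N$ it is transversal to all strata. It is then transversal to $Z$, and $N\cap Z$ is transversal in $Z$ to the strata of $Z$. The complex $\sK|_N[-s]$ lies in $\Dge(N)$ by \eqref{eq_slice}, and it is induced along $N\cap Z$ by Remark \ref{rem_her}. Using \eqref{eq_slice} on $Z$, and then \eqref{eq_point} for the triple $(N,N\cap Z,\sK|_N[-s])$, we get
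\[
H^k_x(Z,\sK|_Z)\cong H^{k-s}_x\big(N\cap Z,\sK|_{N\cap Z}[-s]\big)=0\qquad\text{for } k<s.\qedhere
\]
\end{proof}

\section{Non-abelian Mellin transformations}\label{sec_mellin}

We begin with the deletion-restriction argument. The ambient manifold is allowed to be non-compact, so that a hypersurface can be deleted from it.

\begin{prop}\label{prop_dr}
Let $E_1,\dots,E_n$ be smooth closed hypersurfaces, possibly empty or disconnected, which cross normally in a complex manifold $Y$. Assume that $E_I^\circ$ is Stein for every $I\subset\{1,\dots,n\}$. If $\sK\in\Dge(Y)$ is induced along every $E_l$, then
\[
H^k_c(Y,\sK)=0\qquad\text{for } k<0.
\]
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$, the manifold $Y=E_\emptyset^\circ$ is Stein, and Theorem \ref{av} applies.

For $n>0$, the hypersurfaces $E_1,\dots,E_{n-1}$ cut out normally crossing smooth hypersurfaces on each of the manifolds $Y\setminus E_n$ and $E_n$. The resulting strata are the $E_I^\circ$ with $n\notin I$ and with $n\in I$, respectively, so they are Stein. On both manifolds, the restriction of $\sK$ is induced along these $n-1$ hypersurfaces, by Remark \ref{rem_her}. It also lies in $\Dge$: this is clear on the open set $Y\setminus E_n$, and on $E_n$ it is Proposition \ref{prop_res}. By induction, the outer terms of the exact sequence
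\[
H^k_c(Y\setminus E_n,\sK)\to H^k_c(Y,\sK)\to H^k_c(E_n,\sK)
\]
vanish for $k<0$.
\end{proof}

We return to the setting of Theorem \ref{thm_main}, with $j\colon U\hookrightarrow X$ the inclusion.

\begin{lemma}\label{lemma_ind}
For any $\sF\in D^b_{wc}(X)$, the complex $\sK=Rj_*(\sF|_U\otimes\sL_U)$ is weakly constructible and induced along every $E_l$.
\end{lemma}

\begin{proof}
Fix a Whitney stratification of $X$ adapted to $\sF$ and to all the $E_l$. Then $\sK$ is weakly constructible by Section \ref{sec_open}. Given $x\in E_l$, take a small coordinate ball $W$ around $x$ in which $E=\{z_1\cdots z_m=0\}$ and $E_l=\{z_1=0\}$. Put $U_x=U\cap W$, with inclusion $j_x\colon U_x\hookrightarrow W$.

The map $(z_1,\dots,z_m)\colon U_x\to(\C^*)^m$ identifies $\pi_1(U_x)$ with $\Z^m$. By hypothesis (2), this is a subgroup of $G$, so $A[G]$ is a free left $A[\Z^m]$-module on a set of coset representatives. Hence $\sL_U|_{U_x}$ is a direct sum of copies of $z_1^*\Lambda\otimes\dots\otimes z_m^*\Lambda$. In particular,
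\[
\sL_U|_{U_x}\cong\sL'\otimes z_1^*\Lambda
\]
for a local system $\sL'$ of free $A$-modules on $U_x$. Set $\sK'=Rj_{x*}(\sF|_{U_x}\otimes\sL')$, which lies in $D^b_{wc}(W)$ by Section \ref{sec_open}. The local system $z_1^*\Lambda$ is defined on all of $W\setminus E_l$. So \eqref{eq_proj}, applied to $U_x\hookrightarrow W\setminus E_l$, gives
\[
\sK|_{W\setminus E_l}\cong\sK'|_{W\setminus E_l}\otimes z_1^*\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\sF\in\Dle(X)$, then $\sF|_U\otimes\sL_U\in\Dle(U)$. Since $U$ is Stein, Theorem \ref{av} gives $H^k(\sM_*(\sF|_U))=0$ for $k>0$.

If $\sF\in\Dge(X)$, then $\sF|_U\otimes\sL_U\in\Dge(U)$, so $\sK=Rj_*(\sF|_U\otimes\sL_U)$ lies in $\Dge(X)$ by Section \ref{sec_open}. It is induced along every $E_l$ by Lemma \ref{lemma_ind}. Since $X$ is compact, Proposition \ref{prop_dr} gives
\[
H^k(\sM_*(\sF|_U))=H^k(X,\sK)=H^k_c(X,\sK)=0\qquad\text{for } k<0.\qedhere
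\]
\end{proof}

\begin{remark}
For the induction it matters that \eqref{eq_ind} says nothing about how $\sK$ extends across $Z$. For example, let $E$ be the union of the coordinate axes in $\C^2$, and let $\sF=A_C[1]$, where $C$ is the diagonal. Then $\sK|_{E_2}$ is the skyscraper sheaf at the origin with stalk $A[t_1^{\pm1},t_2^{\pm1}]/(t_1t_2-1)$. It is still induced along $E_1\cap E_2$, but it is not the direct image of its restriction to $E_2\setminus E_1$.
\end{remark}

\section{An application}

The local vanishing theorem for Sabbah's specialization functor was not needed above, but it also follows from Proposition \ref{prop_res}.

\begin{cor}[{\cite[Theorem 4.2 and Corollary 4.6]{LMW}}]
Let $f_1,\dots,f_n$ be holomorphic functions on a complex manifold $Y$, and let $j\colon U\hookrightarrow Y$ be the open set where none of them vanishes. For a weakly constructible perverse sheaf $\sP$ on $Y$, set
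\[
\sK=Rj_*\big(\sP|_U\otimes f_1^*\Lambda\otimes\dots\otimes f_n^*\Lambda\big).
\]
Then the restriction of $\sK$ to $D_I=\bigcap_{l\in I}f_l^{-1}(0)$ is perverse for every $I\subset\{1,\dots,n\}$.
\end{cor}

\begin{proof}
After pushing forward along the graph embedding $Y\hookrightarrow Y\times\C^n$, we may assume that $(f_1,\dots,f_n)$ is a submersion. The complex $\sK$ is perverse, because $j$ is a Stein open embedding \cite[Theorem 3.70]{MS}. Restriction to a closed analytic subset always preserves $\Dle$. For the other bound, note that $\sK$ is induced along every $f_l^{-1}(0)$ by \eqref{eq_proj}. Now apply Proposition \ref{prop_res} and Remark \ref{rem_her} once for each $l\in I$.
\end{proof}

When $f_1,\dots,f_n$ are the coordinates near $0\in\C^n$ and $D_I=\{0\}$, the corollary says that the stalk $\sK_0$ is concentrated in degree zero. This is the local Gabber-Loeser theorem \cite[Theorem 1.4]{LMW}.

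\end{document}
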